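# Fast and accurate evaluation of Jack polynomial series and the hypergeometric function of a matrix argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two algorithms are derived for evaluating all $K$ Jack polynomials of degree at most $N$ in $n$ variables at a given point, for any parameter $\alpha>0$. The first also applies to Macdonald polynomials. It requires $\mathcal O(m\log 2m)$ operations per polynomial, where $m=\min\{n,\sqrt N\}$, once the elementary symmetric polynomials are known. The hypergeometric function of a matrix argument can therefore be summed in time linear in the number of terms, up to a factor nearly linear in $n$. A cost polynomial in $n$ per term was known only for $\alpha=1$, where it was $\mathcal O(n^2)$. The second algorithm requires $\mathcal O(nN)$ operations per polynomial and is proved to attain high relative accuracy at nonnegative arguments.

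## 1. Introduction

The hypergeometric function of a matrix argument gives the distributions of many test statistics and extreme eigenvalues of Wishart, Laguerre and Jacobi matrices [1, 2]. For a matrix with eigenvalues $x=(x_1,\dots,x_n)$, it is the series
$$
{}_pF_{p'}^{(\alpha)}(a;b;x)=\sum_{\lambda}\frac{(a_1)_\lambda\cdots(a_p)_\lambda}{(b_1)_\lambda\cdots(b_{p'})_\lambda}\,\frac{C_\lambda(x)}{|\lambda|!},
\qquad (a)_\lambda=\prod_{(i,j)\in\lambda}\Big(a+j-1-\frac{i-1}{\alpha}\Big),
\tag{1}
$$
over partitions $\lambda$ with at most $n$ parts. Here $C_\lambda$ is a Jack polynomial. Complex data lead to $\alpha=1$ and Schur polynomials, and real data lead to $\alpha=2$ and zonal polynomials. The series often converges slowly, so its truncation to $|\lambda|\le N$ has a large number $K$ of terms, and the cost of each term is critical.

James [3] gives a recurrence for the monomial coefficients of zonal polynomials. Gutiérrez, Rodriguez and Sáez [4] sum the series through such expansions, and symbolic implementations are described in [5, 6]. For particular $p$ and $p'$, Butler and Wood [7] replace the series by Laplace approximations, and Hashiguchi et al. [8] integrate a differential system of rank $2^n$. Demmel and Koev [9] evaluate Jack polynomials by the branching rule, one variable at a time. Koev and Edelman [10] develop this into the standard algorithm for (1), with cost $\mathcal O(nK^2)$. Chan, Drensky, Edelman, Kan and Koev [11] reduce the cost to $\mathcal O(n^2K)$, with high relative accuracy, when $\alpha=1$. For other values of $\alpha$, including the zonal case, an algorithm of cost $K\cdot\mathrm{poly}(n)$ has to our knowledge remained an open problem.

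The present work solves this problem. With $m=\min\{n,\sqrt N\}$, we prove two results.

1. All $K$ Jack or Macdonald polynomials can be evaluated in $\mathcal O(nN+Km\log 2m)$ operations (Theorem 3.4), and the truncation of (1) can be summed at essentially the same cost (Corollary 3.5). This improves on the operation count of [11] even for Schur polynomials.
2. At nonnegative arguments, all $K$ Jack polynomials can be evaluated to high relative accuracy in $\mathcal O(nNK)$ operations (Theorem 3.8).

Both algorithms replace the branching rule by sparse connections between neighbouring partitions, whose coefficients are known in closed form. The identities behind them are classical. The first uses the Pieri rule [12, 13], whose triangularity is well known and whose explicit inverse is due to Lassalle and Schlosser [14]. A single instance of this rule can have exponentially many terms. The new observations are that the instances we need have only $\mathcal O(m\log 2m)$ terms on average, and that almost every coefficient follows from three earlier ones. The second algorithm uses the infinitesimal binomial formula of Lassalle [15] and Kaneko [16]. Okounkov [17, Appendix] uses related recurrences to accelerate symmetric Newton interpolation. We apply the formula to the successive differences of the sorted variables, which removes all cancellation.

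## 2. Fundamentals

Let $n,N\ge1$. Let $\mathcal P_n$ be the set of partitions $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ with $|\lambda|\le N$, and let $K=|\mathcal P_n|$. Partitions are added as vectors. We write $\mathbf 1_J$ for the indicator vector of $J\subseteq\{1,\dots,n\}$, and $\omega_r=\mathbf 1_{\{1,\dots,r\}}$. A partition is determined by its *gaps* $g_i(\lambda)=\lambda_i-\lambda_{i+1}$, where $\lambda_{n+1}=0$, and $|\lambda|=\sum_i i\,g_i(\lambda)$.

A *block* of $\mu\in\mathcal P_n$ is a maximal interval of rows of equal length, rows of length zero included. Let $\tau(\mu)$ be the number of rows in the first block. A partition with $c$ distinct positive parts has size at least $c(c+1)/2$. Hence $\mu$ has at most $\min\{n,\sqrt{2N}+1\}\le 3m$ blocks.

Throughout, cost means the number of scalar arithmetic operations, and implied constants are absolute. The index sets and the order of operations depend only on $n$ and $N$.

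### 2.1. The Pieri connection problem

We treat two families at once. Let $P_\lambda$ be the monic Jack polynomial with parameter $\alpha=1/\theta>0$, or the monic Macdonald polynomial with $0<q,t<1$. Set
$$
\langle a,b\rangle=a+\theta b\quad\text{(Jack)},\qquad \langle a,b\rangle=1-q^at^b\quad\text{(Macdonald)}.
$$
These brackets are positive for nonnegative integers $(a,b)\ne(0,0)$. Each costs $\mathcal O(1)$ operations once the powers of $q$ and $t$ are tabulated.

**Definition 2.1.** A set $J\subseteq\{1,\dots,n\}$ is *admissible* for $\mu$ if $\mu+\mathbf 1_J$ is a partition. Equivalently, $J$ meets each block of $\mu$ in an initial segment. For rows $i<j$ with $d=\mu_i-\mu_j\ge1$, let
$$
f_\mu(i,j)=\frac{\langle d,\,j-i-1\rangle\,\langle d-1,\,j-i+1\rangle}{\langle d,\,j-i\rangle\,\langle d-1,\,j-i\rangle}>0.
$$
For admissible $J$, let
$$
\psi_\mu(J)=\prod_{j\in J}\ \prod_{i<j,\ i\notin J}f_\mu(i,j).
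$$

Every pair in the last product has $\mu_i>\mu_j$, by admissibility. Let $e_r$ be the $r^{\rm th}$ elementary symmetric polynomial.

**Theorem 2.2** (Pieri rule [12, Chap. VI, §§6 and 10]). *In $n$ variables, for $1\le r\le n$,*
$$
e_rP_\mu=\sum_{J\text{ admissible},\ |J|=r}\psi_\mu(J)\,P_{\mu+\mathbf 1_J}.
\tag{2}
$$

To relate the coefficients to each other, let $w_\mu(j)=\prod_{i:\,\mu_i>\mu_j}f_\mu(i,j)$.

**Lemma 2.3.** *Let $J\neq\emptyset$ be admissible for $\mu$, and let $j=\max J$.*

1. *The number $w_\mu(j)$ can be computed with $\mathcal O(1)$ operations for each block above that of $j$.*
2. *If $J$ lies in one block, then $\psi_\mu(J)=\psi_\mu(J\setminus\{j\})\,w_\mu(j)$.*
3. *Otherwise, let $i$ be the largest element of $J$ outside the block of $j$. Then*
$$
\psi_\mu(J)=\frac{\psi_\mu(J\setminus\{i\})\,\psi_\mu(J\setminus\{j\})}{\psi_\mu(J\setminus\{i,j\})\,f_\mu(i,j)},
\tag{3}
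$$
*and the three smaller sets are admissible.*

*Proof.* If the rows $u,\dots,v$ form a block and $d=\mu_u-\mu_j\ge1$, their contribution to $w_\mu(j)$ telescopes:
$$
\prod_{i=u}^v f_\mu(i,j)=\frac{\langle d,\,j-v-1\rangle\,\langle d-1,\,j-u+1\rangle}{\langle d,\,j-u\rangle\,\langle d-1,\,j-v\rangle}.
\tag{4}
$$
This proves the first statement. By Definition 2.1,
$$
\psi_\mu(J)=\prod_{k\in J}w_\mu(k)\Big/\prod_{k,l\in J,\ \mu_k>\mu_l}f_\mu(k,l).
$$
The right-hand side has one factor for each element of $J$ and one for each pair of elements in different blocks. Both identities follow by comparing factors. Finally, $i$ and $j$ are the last elements of $J$ in their respective blocks, so removing either or both preserves admissibility. ∎

### 2.2. Translation of Jack polynomials

In this subsection, $P_\lambda$ is a Jack polynomial. Let $a(s)$ and $l(s)$ be the arm and leg lengths of a cell $s$, and set
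$$
H_\lambda=\prod_{s\in\lambda}\langle a(s),l(s)+1\rangle,\qquad H'_\lambda=\prod_{s\in\lambda}\langle a(s)+1,l(s)\rangle,\qquad Q_\lambda=\frac{H_\lambda}{H'_\lambda}P_\lambda .
$$
The normalization in (1) is
$$
C_\lambda/|\lambda|!=P_\lambda/H'_\lambda=Q_\lambda/H_\lambda.
$$
We use three standard facts about Jack polynomials in $k$ variables [12, Chap. VI, §10], [13].

- **Stability.** $P_\lambda(x_1,\dots,x_{k-1},0)$ equals $P_\lambda(x_1,\dots,x_{k-1})$ if $\lambda_k=0$, and vanishes otherwise.
- **The Cauchy identity.** $\Pi:=\prod_{i,j\le k}(1-x_iy_j)^{-\theta}=\sum_\lambda Q_\lambda(x)P_\lambda(y)$.
- **The eigenvalue equation.** $P_\mu(y)$ is an eigenfunction of
$$
D=\frac12\sum_i y_i^2\partial_{y_i}^2+\theta\sum_{i\ne j}\frac{y_i^2}{y_i-y_j}\,\partial_{y_i},
$$
with eigenvalue $\theta(k-1)|\mu|+\sum_{(i,j)\in\mu}\big(j-1-\theta(i-1)\big)$.

The next lemma is due to Lassalle [15] and Kaneko [16]. We include a proof in the present normalization.

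**Lemma 2.4.** *In $k$ variables,*
$$
\sum_{i=1}^k\frac{\partial Q_\lambda}{\partial x_i}=\sum_{j:\ g_j(\lambda)>0}\langle\lambda_j-1,\,k-j+1\rangle\;w_{\lambda-\mathbf 1_{\{j\}}}(j)\;Q_{\lambda-\mathbf 1_{\{j\}}}.
\tag{5}
$$

*Proof.* Let $E=\sum_j y_j^2\partial_{y_j}$. Logarithmic differentiation gives
$$
\sum_i\partial_{x_i}\Pi=\big(E+k\theta\, e_1(y)\big)\Pi.
$$
A direct calculation gives $De_1-e_1D=E+\theta(k-1)e_1$, so that $E+k\theta e_1=De_1-e_1D+\theta e_1$. Adding a cell to row $j$ of $\mu$ raises the eigenvalue of $D$ by $\mu_j+\theta(k-j)$. Since $\psi_\mu(\{j\})=w_\mu(j)$, Eq. (2) with $r=1$ yields
$$
(E+k\theta e_1)P_\mu=\sum_{\{j\}\text{ admissible}}\langle\mu_j,\,k-j+1\rangle\,w_\mu(j)\,P_{\mu+\mathbf 1_{\{j\}}}.
$$
Insert this in the Cauchy identity and compare the coefficients of $P_\lambda(y)$. ∎

## 3. Rapid algorithms for the evaluation of Jack and Macdonald polynomials

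We first solve a selection of the equations (2) by forward substitution. Then we count the terms in these equations and show how to pre-compute their coefficients. The last subsection integrates (5) to obtain the accurate algorithm.

### 3.1. A triangular recurrence

Let $\rho(\mu)=\min\{\tau(\mu),\,N-|\mu|\}$. Every nonzero $\lambda\in\mathcal P_n$ can be written uniquely as $\mu+\omega_r$ with $\mu\in\mathcal P_n$ and $1\le r\le\rho(\mu)$. Indeed, $r$ must be $\tau(\lambda)$.

**Algorithm 3.1.** Given $x\in\mathbb C^n$:

1. Compute $e_r(x)$ for $r\le\min\{n,N\}$, and set $P_0(x)=1$.
2. Visit the nonzero $\lambda\in\mathcal P_n$ by increasing size, and within each size in increasing lexicographic order. With $r=\tau(\lambda)$ and $\mu=\lambda-\omega_r$, set
$$
P_\lambda(x)=e_r(x)P_\mu(x)-\sum_{\substack{J\text{ admissible for }\mu,\ |J|=r\\ J\ne\{1,\dots,r\}}}\psi_\mu(J)\,P_{\mu+\mathbf 1_J}(x).
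\tag{6}
$$

Eq. (6) is Eq. (2), because $\psi_\mu(\{1,\dots,r\})=1$. For every other $J$, the partition $\mu+\mathbf 1_J$ has the same size as $\lambda$ and is lexicographically smaller, so its value is already available. For example, the zonal polynomials in $n\ge4$ variables satisfy
$$
P_{(2,2)}=e_2P_{(1,1)}-\tfrac43P_{(2,1,1)}-\tfrac95P_{(1,1,1,1)}.
$$

The terms of all the equations used are indexed by
$$
\mathcal T=\{(\mu,J):\ \mu\in\mathcal P_n,\ J\text{ admissible for }\mu,\ 1\le|J|\le\rho(\mu)\}.
$$

### 3.2. Sparsity on average

For large $r$, Eq. (2) may have very many terms, but we use it only when the first $r$ rows of $\mu$ are equal. Such a partition has $r-1$ vanishing gaps, and these leave room to encode $r-1$ elements of $J$.

For $0\le s<\min\{n,N\}$, let $\mathcal U_s$ be the set of triples $(\mu,r,I)$ such that:

- $\mu\in\mathcal P_n$ and $s<r\le\rho(\mu)$;
- $I$ is admissible for $\mu$, has $s$ elements, and is disjoint from the first block.

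**Lemma 3.2.** $|\mathcal U_s|\le\#\{\lambda\in\mathcal P_n:\ \lambda_1<2N/(s+1)\}$. *In particular,* $|\mathcal U_s|\le K$.

*Proof.* Given $(\mu,r,I)\in\mathcal U_s$, let $\kappa$ be the partition formed by the $s$ rows of $\mu$ in $I$. Let $\nu$ be formed by the other $n-s$ rows. Pad both with zeros to length $n$, and set
$$
\lambda=\nu+\kappa+\omega_r .
$$
Then $|\lambda|=|\mu|+r\le N$, so $\lambda\in\mathcal P_n$. Moreover $r(\mu_1+1)\le|\mu|+r\le N$, and therefore
$$
\lambda_1\le2\mu_1+1<2N/r\le 2N/(s+1).
$$

It remains to recover the triple from $\lambda$. The first block of $\mu$ is retained in $\nu$, so $g_i(\nu+\omega_r)=0$ for $i<r$. Since $s<r$, this gives $g_i(\kappa)=g_i(\lambda)$ for $i\le s$. The other gaps of $\kappa$ vanish, so $\kappa$ is determined.

Next, $r$ is the position of the first nonzero gap of $\lambda-\kappa=\nu+\omega_r$, and this determines $\nu$. Merging the first $n-s$ entries of $\nu$ with the first $s$ entries of $\kappa$ recovers $\mu$. Lastly, $\kappa$ records how many elements of $I$ lie in each block of $\mu$, and these numbers determine an admissible set. ∎

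**Theorem 3.3.** $|\mathcal T|=\mathcal O(Km\log 2m)$.

*Proof.* Let $\mathcal T_r$ be the part of $\mathcal T$ with $|J|=r$. Let $\mathcal V_r$ be the set of pairs $(\mu,I)$ with $r\le\rho(\mu)$, $I$ admissible and $|I|=r-1$. Write $b_k(J)$ for the number of elements of $J$ in the $k^{\rm th}$ block.

If $(\mu,J)\in\mathcal T_r$ and $b_k(J)\ge1$, then removing the last element of $J$ in that block gives a pair $(\mu,I)\in\mathcal V_r$. The data $(\mu,I,k)$ determine $J$. Hence
$$
r|\mathcal T_r|=\sum_{(\mu,J)\in\mathcal T_r}\sum_kb_k(J)\le\sum_{(\mu,I)\in\mathcal V_r}\sum_k\big(b_k(I)+1\big)\le(r+3m)|\mathcal V_r| .
$$
A pair $(\mu,I)\in\mathcal V_r$ is determined by the triple $(\mu,r,I')$, where $I'$ is the part of $I$ outside the first block. This triple belongs to $\mathcal U_s$ with $s=|I'|\le r-1$. Consequently,
$$
|\mathcal T|\le\sum_r\Big(1+\frac{3m}{r}\Big)|\mathcal V_r|\le\sum_s|\mathcal U_s|+3m\sum_s\frac{|\mathcal U_s|}{s+1}.
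\tag{7}
$$
We have $|\mathcal U_s|\le K$ and $s<\min\{n,N\}\le m^2$, so the last term is $\mathcal O(Km\log2m)$. If $n\le\sqrt N$, then $\sum_s|\mathcal U_s|\le nK=mK$, and the proof is complete.

Suppose now that $n>\sqrt N$, and let
$$
k=\lfloor\sqrt N\rfloor,\qquad L=\Big\lfloor\frac{k}{2\log_2(N+1)}\Big\rfloor .
$$
Every partition in the $k\times k$ square belongs to $\mathcal P_n$, so $K\ge\binom{2k}{k}\ge2^k$. A partition with $\lambda_1\le L$ is determined by $L$ column heights in $[0,N]$. There are thus at most $(N+1)^L\le2^{k/2}\le2^{-k/2}K$ such partitions in $\mathcal P_n$.

By Lemma 3.2, this last bound applies to $|\mathcal U_s|$ whenever $s+1\ge2N/(L+1)$. Using $|\mathcal U_s|\le K$ for the other values of $s$, we find
$$
\sum_s|\mathcal U_s|\le\frac{2N}{L+1}K+N2^{-k/2}K=\mathcal O(K\sqrt N\log 2N).
$$
Since $m=\sqrt N$ in this case, the result follows from (7). ∎

### 3.3. The pre-computation

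Computing every coefficient from Definition 2.1 would cost more than Algorithm 3.1 itself. Lemma 2.3 reduces the average cost of a coefficient enough to preserve the bound of Theorem 3.3.

**Theorem 3.4.** *For Jack polynomials with $\alpha>0$, and for Macdonald polynomials with $0<q,t<1$, all the values $P_\lambda(x)$, $\lambda\in\mathcal P_n$, can be computed at any $x\in\mathbb C^n$ in*
$$
\mathcal O(nN+Km\log2m)
$$
*operations, including the computation of all coefficients.*

*Proof.* Multiplying out $\prod_i(1+x_iz)$ modulo $z^{N+1}$ gives the $e_r(x)$ in $\mathcal O(nN)$ operations. This bound also covers the powers of $q$ and $t$. Given the coefficients, the second step of Algorithm 3.1 costs $\mathcal O(|\mathcal T|)$.

We compute $\psi_\mu(J)$ for $(\mu,J)\in\mathcal T$ by increasing $|\mu|$, and for each $\mu$ by increasing $|J|$, starting from $\psi_\mu(\emptyset)=1$. There are four cases.

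1. *$J$ lies in the first block.* Then $\psi_\mu(J)=1$.

2. *$J$ meets at least two blocks.* Then Eq. (3) costs $\mathcal O(1)$.

3. *$J$ lies in one block other than the first, and $|J|\ge2$.* The first two parts of Lemma 2.3 give $\psi_\mu(J)$ in $\mathcal O(m)$ operations. The map $(\mu,J)\mapsto(\mu,|J|,\{\min J\})$ is an injection into $\mathcal U_1$. So there are at most $K$ such pairs, and their total cost is $\mathcal O(mK)$.

4. *$J=\{j\}$, where $j$ is the first row of a block other than the first.* Then $\psi_\mu(J)=w_\mu(j)$. If $\mu_j=\mu_1-1$, only one block lies above $j$, and (4) costs $\mathcal O(1)$. Otherwise, let $\tau=\tau(\mu)$ and $\hat\mu=\mu-\mathbf 1_{\{\tau\}}$. Row $j$ also begins a block of $\hat\mu$, and $\rho(\hat\mu)\ge1$, so $w_{\hat\mu}(j)$ is already known. Only one factor changes:
$$
w_\mu(j)=w_{\hat\mu}(j)\,f_\mu(\tau,j)/f_{\hat\mu}(\tau,j).
$$
The cost is again $\mathcal O(1)$.

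The pre-computation therefore costs $\mathcal O(|\mathcal T|+mK)$, and Theorem 3.3 completes the proof. ∎

**Corollary 3.5.** *For every $\alpha>0$, the truncation of (1) to $|\lambda|\le N$, whenever it is defined, can be computed in*
$$
\mathcal O\big(nN+K(p+p'+m\log2m)\big)
$$
*operations.*

*Proof.* We need only the coefficient of each $P_\lambda$. Let $j$ be the last nonzero row of $\lambda$, and let $\mu=\lambda-\mathbf 1_{\{j\}}$. Each Pochhammer symbol changes by one factor in passing from $\mu$ to $\lambda$. Comparing hooks in row $j$ and column $\lambda_j$ gives
$$
\frac{H'_\lambda}{H'_\mu}=\lambda_j\prod_{i<j}\frac{\langle\lambda_i-\lambda_j+1,\,j-i\rangle}{\langle\lambda_i-\lambda_j+1,\,j-i-1\rangle}.
$$
The product telescopes over each block, so it costs $\mathcal O(m)$. ∎

### 3.4. An algorithm free of cancellation

Eq. (6) subtracts computed quantities. For Jack polynomials at nonnegative arguments, this can be avoided.

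Let $v(x)=(Q_\lambda(x))_{\lambda\in\mathcal P_k}$ for $x\in\mathbb R^k$. Write (5) as $\sum_i\partial_{x_i}v=L_kv$. The matrix $L_k$ is nonnegative, and it maps the components of size $j-1$ to those of size $j$. Its row $\lambda$ has $c(\lambda)\le3m$ nonzero entries, where $c(\lambda)$ is the number of nonzero gaps. By Taylor's theorem,
$$
v(x_1+\delta,\dots,x_k+\delta)=e^{\delta L_k}v(x).
\tag{8}
$$
Below, a subscript $j$ on a vector selects its components with $|\lambda|=j$.

**Algorithm 3.6.** Given $x_1\ge\dots\ge x_n\ge0$, set $x_{n+1}=0$ and $v^{(0)}=(1)$. For $k=1,\dots,n$:

1. Set $\delta_k=x_k-x_{k+1}$, and extend $v^{(k-1)}$ by zeros to a vector $u$ indexed by $\mathcal P_k$.
2. For each $d=0,\dots,N$, set $z_0=u_0$, compute
$$
z_j=u_j+\frac{\delta_k}{d-j+1}\,L_kz_{j-1},\qquad j=1,\dots,d,
\tag{9}
$$
and set $v^{(k)}_d=z_d$.

The cost of (9) is governed by the following count.

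**Lemma 3.7.** $\sum_{\lambda\in\mathcal P_k}(N-|\lambda|+1)\,c(\lambda)\le N|\mathcal P_k|$.

*Proof.* The left-hand side counts the triples $(\lambda,i,y)$ with $g_i(\lambda)\ge1$ and $0\le y\le N-|\lambda|$. Write $y=ia+b$ with $0\le b<i$, and let $\nu=\lambda+a\omega_i\in\mathcal P_k$. The data $(\nu,i,a,b)$ determine the triple, and $0\le a<g_i(\nu)$. The number of triples is therefore at most
$$
\sum_\nu\sum_i i\,g_i(\nu)=\sum_\nu|\nu|\le N|\mathcal P_k|.\qquad∎
$$

We use the standard model of floating-point arithmetic [18]. Each operation commits a relative error of at most $\varepsilon$, and neither overflow nor underflow occurs. We assume that $\alpha$, the $x_i$, and the integers up to $n+N+1$ are floating-point numbers.

**Theorem 3.8.** *For every $\alpha>0$, Algorithm 3.6 returns $v^{(n)}=(Q_\lambda(x))_{\lambda\in\mathcal P_n}$ in $\mathcal O(nNK)$ operations, including the computation of all coefficients. Let $\eta_\lambda=(n+60m|\lambda|)\varepsilon$. If $\eta_\lambda<1$, the computed value $\hat Q_\lambda$ satisfies*
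$$
|\hat Q_\lambda-Q_\lambda(x)|\le\frac{\eta_\lambda}{1-\eta_\lambda}\,Q_\lambda(x).
$$

*Proof.* *Correctness.* We claim that $v^{(k)}=v(x_1-x_{k+1},\dots,x_k-x_{k+1})$. By induction and stability,
$$
u=v(x_1-x_k,\dots,x_{k-1}-x_k,0).
$$
Eq. (9) is Horner's rule for
$$
z_d=\sum_{j=0}^d\frac{(\delta_kL_k)^{d-j}}{(d-j)!}\,u_j=(e^{\delta_kL_k}u)_d,
$$
so the claim follows from (8).

*Cost.* The numbers $w_\mu(j)$ in (5) do not depend on $k$. There are at most $3mK$ of them, and computing each from (4) costs $\mathcal O(m^2K)=\mathcal O(NK)$ in total. In (9), the component $\lambda$ is computed once for every $d$ with $|\lambda|\le d\le N$, at cost $\mathcal O(c(\lambda))$. By Lemma 3.7, each of the $n$ stages costs $\mathcal O(NK)$.

*Rounding errors.* Say that a computed nonnegative quantity has *count* at most $\ell$ if it equals its exact value times a factor in $[(1-\varepsilon)^\ell,(1-\varepsilon)^{-\ell}]$. The count of a product or quotient is at most one more than the sum of the counts. The count of a sum of two nonnegative quantities is at most one more than the larger count.

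The only subtractions are those forming $\delta_k$. They act on input data, so $\delta_k$ has count at most $1$. A bracket has count at most $3$, the quotient (4) at most $15$, and an entry of $L_k$ at most $48m+4$. Each row of $L_k$ has at most $3m$ nonzero entries. Hence the count of the second summand in (9) exceeds the largest count in $z_{j-1}$ by at most
$$
(48m+4)+1+3m+2+1=51m+8\le60m-1 .
$$
Suppose that $u_j$ has count at most $k-1+60mj$ for all $j$, as holds for $k=1$. Induction on $j$ then shows that $z_j$ has count at most $k+60mj$, and this gives the hypothesis for the next stage. At $k=n$, the component $\lambda$ has count at most $n+60m|\lambda|$. The stated bound follows from $(1-\varepsilon)^\ell\ge1-\ell\varepsilon$. ∎

**Remark 3.9.**

1. The products $H_\lambda$ and $H'_\lambda$ cost $\mathcal O(N)$ operations each and have count $\mathcal O(N)$. Thus $P_\lambda$ and $C_\lambda$ are obtained within the same bounds, up to constants.
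2. Algorithm 3.6 is also backward stable for each output. By homogeneity, $\hat Q_\lambda=Q_\lambda((1+\gamma_\lambda)x)$ with $|\gamma_\lambda|\le\eta_\lambda/(1-\eta_\lambda)$.
3. The series with two matrix arguments has the terms $C_\lambda(x)C_\lambda(y)/C_\lambda(1,\dots,1)$. Three runs of either algorithm supply them.

## 4. Numerical discussion

The results above are proved operation counts and error bounds. No implementation or timings are reported. The table compares the cost per polynomial, omitting the single additive term $\mathcal O(nN)$ in Theorem 3.4.

| Method | Polynomials | Operations per polynomial |
|---|---|---|
| Koev and Edelman [10] | Jack, all $\alpha$ | $\mathcal O(nK)$ |
| Chan et al. [11], high relative accuracy | Schur only | $\mathcal O(n^2)$ |
| Algorithm 3.1 | Jack, all $\alpha$, and Macdonald | $\mathcal O(m\log2m)$ |
| Algorithm 3.6, high relative accuracy | Jack, all $\alpha$ | $\mathcal O(nN)$ |

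Koev and Edelman note that their bound is pessimistic, but a sharper analysis would not close the gap. The last stage of the branching rule has one term for each $\lambda\in\mathcal P_n$ and each interlacing $\mu$ with at most $n-1$ parts.

- For fixed $n$, there are $\Theta(N^{2n-1})$ such pairs, whereas $K=\Theta(N^n)$.
- For $n>N$, a pair is specified by dividing the columns of $\lambda$ into those that are shortened and those that are not. The pairs are then in bijection with ordered pairs of partitions of total size at most $N$. By the Hardy–Ramanujan formula, their number is $K^{\sqrt2+o(1)}$.

In the second regime $N=\Theta(\log^2K)$, so both new algorithms improve on the branching rule by a power of $K$.

The coefficients of Algorithm 3.1 do not depend on $x$. They can be stored in $\mathcal O(Km\log 2m)$ scalars and reused at many points. We prove no floating-point error bound for this algorithm, so Algorithm 3.6 is the one to use when accuracy in fixed precision must be guaranteed. For example, Kummer's relation expresses the distribution of the largest eigenvalue of a real Wishart matrix, with arbitrary covariance, through a zonal ${}_1F_1$ series with positive terms [1, 10]. Theorem 3.8 gives its truncations to high relative accuracy from the eigenvalues of the argument.

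## 5. Conclusion & outlook

For every $\alpha>0$, the hypergeometric function of a matrix argument can be summed at a cost per term that is nearly linear in the size of the matrix and bounded independently of the truncation degree. The same bound holds for tabulating Macdonald polynomials. Since there are $K$ outputs, Theorem 3.4 is within a factor $\mathcal O(m\log2m)$ of optimal for that task, apart from the cost of the elementary symmetric polynomials.

For Schur polynomials, the algorithms of [11] combine high relative accuracy with a cost per term polynomial in $n$ alone. For general $\alpha$, we obtain this combination only when $N$ is polynomially bounded in $n$. Removing the factor $N$ from Theorem 3.8 remains open, as does finding a version of Algorithm 3.6 for Macdonald polynomials.
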